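\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\dist}{dist}

\title{Uniqueness and symmetry of ground states\\ in stationary Mean-Field Games systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the ground states of the ergodic mean-field game system on $\R^N$ with Hamiltonian $|\xi|^\gamma/\gamma$ and aggregating coupling $-m^\alpha$. For $1<\gamma\le2$, in every dimension and for every Sobolev-subcritical $\alpha$, we prove that they are radial and unique up to the invariances of the system. The sharp constant in the associated Gagliardo--Nirenberg inequality turns out to be the classical one. The main tool is a P\'olya--Szeg\H{o} inequality for solutions of the Kolmogorov equation, which we show to be false in $\R^3$ for every $\gamma>2$. A different argument extends uniqueness to an interval of exponents above $2$. As a consequence, the vanishing viscosity limit of Cesaroni and Cirant holds without passing to subsequences, and the concentration point can be located at the scale of the profile.

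\medskip\noindent
{\footnotesize\textbf{AMS-Subject Classification}. 35Q89, 35J47, 35A02, 35B06, 35B25}
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about least energy solutions of the ergodic Mean-Field Games system
\begin{equation}\label{mfg}
\begin{cases}
-\eps\Delta u+H(\nabla u)+\lambda=f(m)+V(x),\\
-\eps\Delta m-\di(m\nabla H(\nabla u))=0\qquad\text{on }\R^N,\\
\int_{\R^N}m=M,
\end{cases}
\end{equation}
and above all about the potential-free system that governs their shape for small $\eps$,
\begin{equation}\label{lim}
\begin{cases}
-\Delta u+\frac1\gamma|\nabla u|^\gamma+\lambda=-m^\alpha,\\
-\Delta m-\di(m|\nabla u|^{\gamma-2}\nabla u)=0\qquad\text{on }\R^N,\\
\int_{\R^N}m=M.
\end{cases}
\end{equation}
Our first goal is to classify the ground states of \eqref{lim}. The second is to use the classification to complete the description of the limit $\eps\to0$ in \eqref{mfg}.

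Throughout, $\gamma>1$, we write $p=\gamma'=\gamma/(\gamma-1)$, and
\begin{equation}\label{alpha}
0<\alpha<\alpha^*,\qquad \alpha^*=\frac p{N-p}\ \text{ if }p<N,\qquad \alpha^*=+\infty\ \text{ if }p\ge N.
\end{equation}
Other positive constants in front of the nonlinear terms of \eqref{lim} can be removed by multiplying $u$ and $m$ by constants. For \eqref{mfg} we make the assumptions of \cite{CC}, normalized in the same way. That is, $H\in C^2(\R^N\setminus\{0\})$ is strictly convex, $f$ is locally Lipschitz, $V$ is locally H\"older, and for some $K,b>0$
\begin{equation}\label{ass}
\begin{gathered}
-K\le H(\xi)-\tfrac1\gamma|\xi|^\gamma\le0,\quad \nabla H(\xi)\cdot\xi-H(\xi)\ge K^{-1}|\xi|^\gamma-K,\quad|\nabla H(\xi)|\le K|\xi|^{\gamma-1},\\
|f(m)+m^\alpha|\le K,\qquad K^{-1}(|x|-K)_+^b\le V(x)\le K(1+|x|)^b.
\end{gathered}
\end{equation}

Systems of this kind come from the theory of Lasry and Lions \cite{LL} and Huang, Caines and Malham\'e \cite{HCM}. They describe the equilibria of a large population in which each agent steers a diffusion so as to minimize a long-run average cost. The function $u$ is the value function and $m$ is the density of the population. A decreasing coupling rewards crowding, so the Lasry--Lions uniqueness argument does not apply.

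The problem is variational. Let $\cK$ be the set of pairs $(m,w)\in L^1(\R^N)\times L^1(\R^N;\R^N)$ such that $m\ge0$, $m\not\equiv0$, $\Delta m=\di w$ in the sense of distributions, and
\[
\cI(m,w):=\int_{\R^N}\frac{|w|^p}{m^{p-1}}\,dx<\infty.
\]
Here $0/0=0$, so $w=0$ a.e.\ on $\{m=0\}$. To a solution of \eqref{lim} one associates the flux $w=-m|\nabla u|^{\gamma-2}\nabla u$. The energy and the Gagliardo--Nirenberg ratio of a pair are
\[
\cE_0(m,w)=\frac1p\,\cI(m,w)-\frac1{1+\alpha}\int m^{1+\alpha},\qquad
\cR(m,w)=\frac{\int m^{1+\alpha}}{\cI(m,w)^{\theta}\left(\int m\right)^{\kappa}},
\]
where $\theta=N\alpha/p$ and $\kappa=1+\alpha-\theta>0$.

For $\alpha<p/N$, Cesaroni and Cirant \cite{CC} proved that least energy solutions of \eqref{mfg} exist and concentrate at the flattest minima of $V$. They also showed that, along subsequences, the rescaled solutions converge to a solution of \eqref{lim} that minimizes $\cE_0$. Cirant, Kong, Wei and Zeng \cite{CKWZ} treated the case $\alpha=p/N$, where the supremum of $\cR$ determines a critical mass. Kong, Tong and Zeng \cite{KTZ} showed that this supremum is attained, by a solution of \eqref{lim}, in the whole range \eqref{alpha}.

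These results do not identify the ground state. The natural candidate comes from pairs with $w=\nabla m$. Writing $m=v^p$ one has $\cI(m,\nabla m)=p^p\int|\nabla v|^p$, so that
\[
\Gamma:=\sup\{\cR(m,\nabla m):(m,\nabla m)\in\cK\}
\]
is the best constant in a classical Gagliardo--Nirenberg inequality. It is attained at $m=Q^p$, where $Q$ is the positive radial decaying solution of
\begin{equation}\label{Q}
-p^{p-1}\Delta_pQ+Q^{p-1}=Q^{p(1+\alpha)-1}\qquad\text{on }\R^N.
\end{equation}
We set
\begin{equation}\label{u0}
m_0=Q^p,\qquad u_0(x)=\int_0^{|x|}\Big(-p\,\frac{Q'(r)}{Q(r)}\Big)^{p-1}dr,\qquad M_0=\int_{\R^N}Q^p .
\end{equation}
Then $(u_0,m_0,-1)$ solves \eqref{lim} with mass $M_0$. This is the generalized Hopf--Cole transformation of \cite{Ci15}, which is used in \cite{LLWW} to construct radial solutions. It requires $w=\nabla m$, which is automatic if $\gamma=2$, if $N=1$, or if the solution is radial. In general $\nabla m-w$ is only divergence free, and a circulating current might lower the energy. To our knowledge, neither the symmetry of ground states, nor their uniqueness, nor the value of $\sup\cR$ was known for any $\gamma\ne2$ and $N\ge2$.

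We call a solution of \eqref{lim} \emph{regular} if $u\in C^2(\R^N)$ is globally Lipschitz and bounded from below, $m\in W^{1,s}_{\rm loc}(\R^N)$ for all $s<\infty$, and $0<m\le c_1e^{-c_2|x|}$ for some $c_1,c_2>0$. These are the properties obtained in \cite{CC}. A \emph{ground state} is a regular solution with $\cR(m,w)\ge\Gamma$. The admissible classes in \cite{CC,CKWZ,KTZ} differ slightly, and this definition is meant to accommodate all of them: the inequality holds for a maximizer of $\cR$ in any class containing $(m_0,\nabla m_0)$, and for the energy minimizers of \cite{CC} (see Section \ref{s:conc}).

Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{alpha}, and let either $1<\gamma\le2$ or $N=1$.
\begin{itemize}
\item[(i)] The supremum of $\cR$ on $\cK$ is
\[
\Gamma=c_pM_0^{-\alpha},\qquad c_p:=(1+\alpha)\kappa^{\theta-1}(N\alpha)^{-\theta}.
\]
The maximizers are exactly the pairs $m=A\,m_0(\mu(\cdot-x_0))$, $w=\nabla m$, with $A,\mu>0$ and $x_0\in\R^N$.
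\item[(ii)] The ground states of \eqref{lim} are exactly
\begin{equation}\label{family}
u=\mu^{p-2}u_0(\mu(\cdot-x_0))+c,\qquad m=\mu^{p/\alpha}m_0(\mu(\cdot-x_0)),\qquad\lambda=-\mu^p,
\end{equation}
where $x_0\in\R^N$, $c\in\R$, and $\mu>0$ satisfies $\mu^{p/\alpha-N}M_0=M$.
\end{itemize}
\end{theorem}

Thus, if $\alpha\ne p/N$, there is exactly one ground state of each mass, up to translations and additive constants. If $\alpha=p/N$, the critical mass of \cite{CKWZ} is $\int Q^p$. The endpoint $\alpha=\alpha^*$ is treated in Remark \ref{r:sob}.

The proof rests on a rearrangement inequality. We denote by $m^*$ the symmetric decreasing rearrangement of $m$.

\begin{theorem}\label{PS}
If $1<\gamma\le2$ and $(m,w)\in\cK$, then $(m^*,\nabla m^*)\in\cK$ and
\begin{equation}\label{ps}
\cI(m^*,\nabla m^*)\le\cI(m,w).
\end{equation}
Equality implies $w=\nabla m$.

On the other hand, \eqref{ps} fails for some $(m,w)\in\cK$ if $N=2$ and $\gamma>3$, or if $N\ge3$ and $\gamma>(N+1)/2$. In particular, in $\R^3$ it holds for all pairs if and only if $\gamma\le2$.
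\end{theorem}

The observation behind \eqref{ps} is that $\nabla m$ is the orthogonal projection of $w$ on each level set of $m$ separately. So the mean of $|w|^2$ on a level set dominates that of $|\nabla m|^2$, and hence $|\nabla m^*|^2$. Since $|\nabla m^*|$ is constant on level sets, Jensen's inequality allows us to pass from the exponent $2$ to $p\ge2$. The unweighted projection estimate is due to Bogachev and R\"ockner \cite{BR}, and testing an equation on level sets is Talenti's method \cite{Ta1}. The closest works we know are those of Hamel, Nadirashvili and Russ \cite{HNR}, who rearrange a drift through its quadratic means on level sets, and of Ferone, Giarrusso, Messano and Posteraro \cite{FGMP}, who apply symmetrization to ergodic control problems in bounded domains.

Although \eqref{ps} can break down as soon as $\gamma>2$, uniqueness does not.

\begin{theorem}\label{super}
Let $N\ge2$ and $\alpha>0$ with $(N-2)\alpha<2$. There is $\gamma_0=\gamma_0(N,\alpha)>2$ such that Theorem \ref{main}(ii) holds also for $2<\gamma<\gamma_0$.
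\end{theorem}

Here we differentiate a non-radial solution along rotations, and we contradict the nondegeneracy of the ground state of the nonlinear Schr\"odinger equation. One would like to have Theorem \ref{main} for every $\gamma>1$. We have not been able to prove or disprove this: the case $N\ge2$, $\gamma\ge\gamma_0$ remains open. The counterexample in Theorem \ref{PS} concerns only the inequality \eqref{ps}, not ground states.

Finally we return to \eqref{mfg}, with $\alpha<p/N$. Let $(u_\eps,m_\eps,\lambda_\eps)$ be the least energy solutions of \cite{CC}, let $e_\eps$ be their energy, and let $x_\eps$ be a minimum point of $u_\eps$. Put
\begin{equation}\label{resc}
\delta=\eps^{\frac p{p-N\alpha}},\qquad \bar m_\eps(y)=\delta^Nm_\eps(x_\eps+\delta y),\qquad \bar u_\eps(y)=\delta^{\frac{N\alpha}\gamma-1}\big(u_\eps(x_\eps+\delta y)-u_\eps(x_\eps)\big).
\end{equation}

\begin{theorem}\label{conc}
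Assume \eqref{ass} and $\alpha<p/N$, and let $(N,\gamma,\alpha)$ be covered by Theorem \ref{main} or Theorem \ref{super}. Let $(\bar u,\bar m)$ be the ground state \eqref{family} of mass $M$ with $x_0=0$ and $c=0$.
\begin{itemize}
\item[(i)] As $\eps\to0$, the whole family $(\bar u_\eps,\bar m_\eps)$ converges to $(\bar u,\bar m)$ in $C^1_{\rm loc}\times(C_{\rm loc}\cap L^s)$, for all $1\le s<\infty$.
\item[(ii)] Suppose in addition that $H(\xi)=|\xi|^\gamma/\gamma$, that $f(m)=-m^\alpha$, and that $V$ vanishes exactly at $z_1,\dots,z_n$, with
\[
V(z_j+y)=(a_j+o(1))|y|^{b_j}\quad\text{as }y\to0,\qquad a_j,b_j>0.
\]
Let $\bar b=\max_jb_j$, $\bar a=\min\{a_j:b_j=\bar b\}$ and $\mathcal Z=\{z_j:b_j=\bar b,\ a_j=\bar a\}$. Then
\[
\dist(x_\eps,\mathcal Z)=o(\delta),\qquad e_\eps=\delta^{-N\alpha}\cE_0(\bar m,\nabla\bar m)+\bar a\,\delta^{\bar b}\int_{\R^N}|y|^{\bar b}\,\bar m\,dy+o(\delta^{\bar b}).
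\]
\end{itemize}
\end{theorem}

The energy comparison used for (ii) is the one of Guo and Seiringer \cite{GS}. It appears in \cite{CKWZ} for the limit of critical mass, where the outcome is expressed through an unidentified subsequential profile.

\subsection*{Notation}
Integrals without a domain are over $\R^N$. We write $B_R(x)$ for balls, $B_R=B_R(0)$, and $\Delta_pv=\di(|\nabla v|^{p-2}\nabla v)$. Radial functions are identified with their profiles. Unspecified positive constants $C,c$ may change from line to line.

\section{Some preliminary results}

\subsection{The radial solution}

We need two facts on \eqref{Q}. The first is that, under \eqref{alpha}, it has at most one positive radial $C^1$ solution tending to zero at infinity. This is due to Serrin and Tang \cite{ST} for $p<N$; for $p\ge N$ see Pucci and Serrin \cite{PuS} and Pucci, Zhang and Zhong \cite{PZZ}. The second is the following known description of the classical optimizers. We recall its proof in order to fix the normalization.

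\begin{proposition}\label{classical}
Equation \eqref{Q} has a positive radial solution $Q\in W^{1,p}(\R^N)\cap C^1(\R^N)$, and $Q'(r)<0$ for $r>0$. Moreover $\Gamma=c_pM_0^{-\alpha}$, and $\cR(m,\nabla m)=\Gamma$ if and only if $m=A\,m_0(\mu(\cdot-x_0))$ for some $A,\mu>0$ and $x_0\in\R^N$.
\end{proposition}

\begin{proof}
The supremum $\Gamma$ is attained, by the direct method applied to symmetric decreasing functions (see e.g.\ \cite{Ag}). Let $m=v^p$ be any symmetric decreasing maximizer. The ratio $\cR$ is invariant under $m\mapsto A\,m(\mu\,\cdot)$, so we may assume that
\begin{equation}\label{norm}
\cI=\frac{N\alpha}\kappa\int m,\qquad\int m^{1+\alpha}=\frac{1+\alpha}\kappa\int m .
\end{equation}
These relations give $\cR=c_p(\int m)^{-\alpha}$, and they turn the Euler--Lagrange equation for $v$ into \eqref{Q}. By regularity and the strong maximum principle \cite{To,Va}, $v$ is $C^1$ and positive. Hence $v$ is the unique solution $Q$. Integrating \eqref{Q},
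\begin{equation}\label{intQ}
p^{p-1}r^{N-1}|Q'(r)|^{p-1}=\int_0^rt^{N-1}Q^{p-1}(Q^{p\alpha}-1)\,dt .
\end{equation}
If $Q(0)\le1$ this forces $Q'\equiv0$, which is impossible. So the right-hand side is positive for small $r$, nondecreasing while $Q\ge1$, and strictly decreasing afterwards. Being nonnegative, it never vanishes for $r>0$.

If $v^p$ is an arbitrary maximizer, then so is $(v^*)^p$, and $\|\nabla v^*\|_p=\|\nabla v\|_p$. We have just seen that $v^*$ is a rescaling of $Q$, so $\nabla v^*\ne0$ a.e. By the theorem of Brothers and Ziemer \cite{BZ}, $v$ is a translate of $v^*$.
\end{proof}

\begin{lemma}\label{radial}
The triple $(u_0,m_0,-1)$ is a regular solution of \eqref{lim} with flux $\nabla m_0$. Any regular solution with $\lambda=-1$ and with $u,m$ radial about the origin has the form $(u_0+c,m_0,-1)$.
\end{lemma}

\begin{proof}
For $m=v^p>0$, the relation $\nabla m=-m|\nabla u|^{\gamma-2}\nabla u$ is equivalent to $\nabla u=-p^{p-1}v^{1-p}|\nabla v|^{p-2}\nabla v$. When it holds, a direct computation gives
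\begin{equation}\label{HC}
-\Delta u+\tfrac1\gamma|\nabla u|^\gamma=p^{p-1}v^{1-p}\Delta_pv .
\end{equation}
By \eqref{intQ}, $s=u_0'$ belongs to $C^1([0,\infty))$, vanishes at $0$ and is positive elsewhere. Hence $u_0\in C^2(\R^N)$, and \eqref{HC} shows that $(u_0,m_0,-1)$ solves \eqref{lim}. In particular
\[
s'=\tfrac1\gamma s^\gamma-1+m_0^\alpha-\tfrac{N-1}r\,s .
\]
If $s$ were very large at some $r\ge1$, we would have $s'\ge s^\gamma/(2\gamma)$ from there on, and $s$ would blow up. If $s^\gamma\le\gamma/2$ at a point where $m_0^\alpha\le1/4$, we would have $s'\le-1/4$ from there on, and $s$ would vanish. So $s$ is bounded, and bounded away from zero at infinity. Since $(\log m_0)'=-s^{\gamma-1}$, the solution is regular.

For a radial solution, the field $\nabla m+m|\nabla u|^{\gamma-2}\nabla u$ is radial, locally integrable and divergence free, so it vanishes. By \eqref{HC}, $m^{1/p}$ solves \eqref{Q}, and therefore equals $Q$.
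\end{proof}

When $p=2$, every positive solution of \eqref{Q} tending to zero at infinity is a translate of $Q$ \cite{GNN,Kw}. Moreover, the operator $L_+=-2\Delta+1-(1+2\alpha)Q^{2\alpha}$ has exactly one negative eigenvalue, and its kernel is spanned by $\partial_1Q,\dots,\partial_NQ$ \cite{We,Kw,CGNT}. We use this in the following form.

\begin{lemma}\label{gap}
Let $p=2$, and let $h\in H^1_{\rm loc}(\R^N)$ satisfy
\[
\int m_0|\nabla h|^2\le\alpha\int m_0^{1+\alpha}h^2<\infty,\qquad\int m_0^{1+\alpha}h=0 .
\]
Then $h$ is a linear combination of the functions $\partial_i\log m_0$.
\end{lemma}

\begin{proof}
For bounded $h$ with compact support, \eqref{Q} gives
\[
\int2|\nabla(Qh)|^2+(Qh)^2=2\int m_0|\nabla h|^2+\int m_0^{1+\alpha}h^2 .
\]
By truncation and cut-off, the identity extends to our $h$, and $\phi=Qh\in H^1(\R^N)$. Thus $\langle L_+\phi,\phi\rangle\le0$. Since $L_+Q=-2\alpha Q^{1+2\alpha}$, we also have $\langle L_+Q,Q\rangle<0$ and $\langle L_+Q,\phi\rangle=0$.

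As $L_+$ has only one negative eigenvalue, its quadratic form is nonnegative on the orthogonal complement of $L_+Q$. So $\phi$ minimizes the form there, and $L_+\phi=c\,L_+Q$ for some $c\in\R$. Pairing with $Q$ gives $c=0$, that is, $\phi\in\ker L_+$.
\end{proof}

\subsection{The Kolmogorov equation on level sets}

The next lemma localizes the estimate of \cite{BR} to the level sets of $m$.

\begin{lemma}\label{orth}
Let $p\ge2$ and $(m,w)\in\cK$. Then $\sqrt m\in H^1(\R^N)$, and for every Borel function $g:(0,\infty)\to[0,\infty)$ such that $t\,g(t)$ is bounded,
\begin{equation}\label{pyth}
\int_{\{m>0\}}g(m)|w|^2=\int_{\{m>0\}}g(m)|\nabla m|^2+\int_{\{m>0\}}g(m)|w-\nabla m|^2<\infty .
\end{equation}
\end{lemma}

\begin{proof}
By H\"older's inequality, $\int|w|^2/m<\infty$. Let the subscript $k$ denote convolution with a sequence of Gaussian kernels converging to the Dirac mass. Then $m_k>0$, $m_k\in H^1$, $w_k\in L^2$ and $\Delta m_k=\di w_k$. Let $g$ be bounded and continuous on $[0,\infty)$. Testing the equation with $\int_0^{m_k}g(t)\,dt\in H^1$, we get
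\begin{equation}\label{orthk}
\int g(m_k)\nabla m_k\cdot(w_k-\nabla m_k)=0 .
\end{equation}
For any vector field $z\in L^1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{jen}
\int\frac{|z_k|^2}{m_k}\le\int\frac{|z|^2}m .
\end{equation}
Take $g(t)=1/(t+\eta)$ in \eqref{orthk} and let $\eta\to0$. We obtain $\int|\nabla m_k|^2/m_k\le\int|w|^2/m$. Since $\sqrt{m_k}\to\sqrt m$ in $L^2$, it follows that $\sqrt m\in H^1$. In particular $\nabla m\in L^1$ and $\int|\nabla m|^2/m<\infty$.

Let $z$ be $w$ or $\nabla m$. Along a subsequence, $m_k\to m$ a.e., and $z_k/\sqrt{m_k}\to z/\sqrt m$ a.e.\ on $\{m>0\}$. By \eqref{jen} and Fatou's lemma, the latter convergence is strong in $L^2(\R^N)$. So we can pass to the limit in \eqref{orthk} for every $g\in C_c((0,\infty))$. This means that the image under $m$ of the finite signed measure
\[
\frac{\nabla m\cdot(w-\nabla m)}m\,dx\qquad\text{on }\{m>0\}
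\]
is zero. Hence $\int_{\{m>0\}}g(m)\nabla m\cdot(w-\nabla m)=0$ for all $g$ as in the statement, which is \eqref{pyth}.
\end{proof}

\section{Rearrangement of the kinetic energy}

This section contains the proof of Theorem \ref{PS}.

\subsection{The inequality for $\gamma\le2$}

Let $p\ge2$ and $(m,w)\in\cK$. By Lemma \ref{orth} and the classical P\'olya--Szeg\H{o} inequality, $\sqrt{m^*}\in H^1(\R^N)$. So the profile of $m^*$ is nonincreasing and locally absolutely continuous on $(0,\infty)$.

For $t>0$, put $\sigma(t)=|(m^*)'(r)|$ if the profile takes the value $t$ at exactly one radius $r>0$ and is differentiable there. Put $\sigma(t)=0$ otherwise. Then $\sigma$ is a Borel function, and
\[
|\nabla m^*|=\sigma(m^*)\qquad\text{a.e. on }\{m^*>0\}.
\]
Let $g\ge0$ be a bounded Borel function with compact support in $(0,\infty)$, and let $G(t)=\int_0^t\sqrt g$. Then $G(m)\in H^1$ and $G(m)^*=G(m^*)$. We use in turn equimeasurability, the P\'olya--Szeg\H{o} inequality for $G(m)$, and \eqref{pyth}:
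\begin{equation}\label{level}
\int g(m)\sigma(m)^2=\int g(m^*)|\nabla m^*|^2\le\int g(m)|\nabla m|^2=\int g(m)|w|^2-\int g(m)|w-\nabla m|^2 .
\end{equation}

Since $t\mapsto t^{p/2}$ is convex, at points where $\sigma(m)>0$ we have
\[
|w|^p\ge\sigma(m)^p+\tfrac p2\,\sigma(m)^{p-2}\big(|w|^2-\sigma(m)^2\big).
\]
Let $E_k=\{t\in[1/k,k]:0<\sigma(t)\le k\}$. Multiply by $m^{1-p}$, integrate over $\{m\in E_k\}$, and apply \eqref{level} with $g(t)=\frac p2t^{1-p}\sigma(t)^{p-2}1_{E_k}(t)$. This gives
\[
\int_{\{m\in E_k\}}\frac{|w|^p}{m^{p-1}}\ge\int_{\{m^*\in E_k\}}\frac{|\nabla m^*|^p}{(m^*)^{p-1}}+\frac p2\int_{\{m\in E_k\}}\frac{\sigma(m)^{p-2}}{m^{p-1}}|w-\nabla m|^2 .
\]
Set $D_+=\{m>0,\ \sigma(m)>0\}$ and $D_0=\{m>0,\ \sigma(m)=0\}$. Letting $k\to\infty$, we conclude that
\begin{equation}\label{rem}
\cI(m,w)\ge\cI(m^*,\nabla m^*)+\frac p2\int_{D_+}\frac{\sigma(m)^{p-2}}{m^{p-1}}|w-\nabla m|^2+\int_{D_0}\frac{|w|^p}{m^{p-1}} .
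\end{equation}
This proves \eqref{ps}.

If equality holds in \eqref{ps}, then \eqref{rem} gives $w=\nabla m$ a.e.\ on $D_+$ and $w=0$ a.e.\ on $D_0$. By \eqref{pyth} with $g(t)=t^{-1}1_{\{\sigma=0\}}(t)$, also $\nabla m=0$ a.e.\ on $D_0$. Both fields vanish a.e.\ on $\{m=0\}$. Hence $w=\nabla m$. \qed

\subsection{A counterexample for larger $\gamma$}

Let $N$ and $\gamma$ be as in the second part of Theorem \ref{PS}, so that $p<2$. We build a density with two steep spherical layers that almost touch. Between the layers the slope is small, and all the flux is sent through the narrow gap.

\smallskip
\noindent\textbf{Step 1: a cheap flux through the gap.}
Write $x=(x_1,x')$. For small $d>0$ let $z=(1-d)e_1$, $D=B_1(z)$ and $\Omega=B_2\setminus\overline D$. Let $\varphi$ be the continuous function that is harmonic in $\Omega$, equal to $1$ on $D$ and equal to $0$ outside $B_2$. Put $F=\int|\nabla\varphi|^2$.

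To estimate $F$, let $\rho(x)=\dist(x,D)+\dist(x,\partial B_2)$. In the neck $\Omega\cap\{x_1>1,\ |x'|<1/2\}$ we have $\rho\ge c(d+|x'|^2)$, and the thickness in the direction $e_1$ is at most $d+|x'|^2$. In the rest of $\Omega$ we have $\rho\ge c$. The competitor $\dist(\cdot,\partial B_2)/\rho$ has gradient at most $1/\rho$. Hence
\[
F\le C+C\int_{|x'|<1/2}\frac{dx'}{d+|x'|^2}\le
\begin{cases}Cd^{-1/2}&N=2,\\ C\log(1/d)&N\ge3.\end{cases}
\]
Let $T=\Omega\cap\{x_1>1,\ |x'|<\sqrt d\}$, and let $\omega$ be the $(N-1)$-dimensional measure of $\{|x'|<\sqrt d\}$. The field $W=-F\omega^{-1}e_11_T$ is divergence free in $\Omega$. It has the same flux as $\nabla\varphi$ through each component of $\partial\Omega$. Since $|T|\le2d\,\omega$,
\[
\int_\Omega|W|^p\le CF^pd^{\frac{N+1}2-p\frac{N-1}2}.
\]
This tends to zero as $d\to0$ if $N=2$ and $p<3/2$, or if $N\ge3$ and $p<\frac{N+1}{N-1}$. These are our assumptions on $\gamma$. We fix $d$ so small that
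\begin{equation}\label{cheap}
\int_\Omega|W|^p<\Lambda:=\inf\Big\{\int|\nabla\phi|^p:\ \phi\in W^{1,p}_0(B_2),\ \phi=1\text{ on }B_1\Big\}.
\end{equation}

In $\Omega$ the field $J=W-\nabla\varphi$ is bounded and divergence free, with zero total flux through each boundary sphere. We extend it to the shells $S_1=\{1/2<|x-z|<1\}$ and $S_2=\{2<|x|<5/2\}$ as the gradient of a harmonic function. The Neumann data match the normal component of $J$ on $\partial\Omega$ and vanish on the other two spheres. We set $J=0$ elsewhere. Then $J\in L^2(\R^N)$ has compact support, and $\di J=0$ in $\R^N$.

\smallskip
\noindent\textbf{Step 2: the pair.}
For small $\tau>0$ let
\[
m=(1-|x-z|)_++\min\{1,(3-|x|)_+\}+\tau\varphi,\qquad w=\nabla m+\tau J .
\]
Then $\Delta m=\di w$. The quantity $I_\tau=\int_{\R^N\setminus\Omega}m^{1-p}|\nabla m|^p$ is finite, because $p<2$.

In $\Omega$ we have $m\ge1$ and $w=\tau W$. In $S_i$ we have $m\ge1/2$ and $|\nabla m|=1$, so the concavity of $t^{p/2}$ gives
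\[
|w|^p\le1+p\tau\,\nabla m\cdot J+\tau^2|J|^2 .
\]
The field $m^{1-p}\nabla m\,1_{S_i}$ is the gradient of a Lipschitz function on $\R^N$, radial about the center of $S_i$. So it is orthogonal to $J$, and
\[
\cI(m,w)\le I_\tau+\tau^p\int_\Omega|W|^p+C\tau^2 .
\]
On the other hand, $m^*=(1-|x|)_++\min\{1,(3-|x|)_+\}+\tau\varphi^*$, and $\varphi^*$ is admissible in \eqref{cheap}. Therefore
\[
\cI(m^*,\nabla m^*)\ge I_\tau+(1+\tau)^{1-p}\tau^p\Lambda .
\]
Since $p<2$, these two estimates contradict \eqref{ps} for small $\tau$. \qed

\section{Uniqueness of ground states for $\gamma\le2$}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $(m,w)\in\cK$. If $N=1$, then $m'-w$ is constant, and the constant is zero because $m,w\in L^1$. So Proposition \ref{classical} applies directly. If $\gamma\le2$, Theorem \ref{PS} gives
\[
\cR(m,w)\le\cR(m^*,\nabla m^*)\le\Gamma .
\]
If $\cR(m,w)=\Gamma$, then equality holds in \eqref{ps}, so $w=\nabla m$. Proposition \ref{classical} then identifies $m$.

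(ii) By Lemma \ref{radial} and scaling, the triples \eqref{family} are ground states. Conversely, let $(u,m,\lambda)$ be a ground state. Its pair belongs to $\cK$, so by (i) we have $m=A\,m_0(\mu(\cdot-x_0))$ and $|\nabla u|^{\gamma-2}\nabla u=-\nabla\log m$. Hence $u=\mu^{p-2}u_0(\mu(\cdot-x_0))+c$. The first equation in \eqref{lim} becomes
\[
\mu^p(1-m_0^\alpha)+\lambda=-A^\alpha m_0^\alpha .
\]
Since $m_0$ is not constant, $\lambda=-\mu^p$ and $A=\mu^{p/\alpha}$. The mass constraint gives the condition on $\mu$.
\end{proof}

\begin{remark}\label{r:sob}\upshape
Let $2\le p<N$ and $\alpha=\alpha^*$, so that $\kappa=0$. The same proof reduces the maximization of $\cR$ on $\cK$ to the sharp Sobolev inequality for $v=m^{1/p}$ \cite{Au,Ta2}. Thus the supremum is given by the Aubin--Talenti constant, and the only possible maximizers are
\[
m=A\big(1+\mu|x-x_0|^\gamma\big)^{p-N},\qquad w=\nabla m .
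\]
They belong to $\cK$ exactly when $N>p^2$.
\end{remark}

\begin{remark}\label{r:V}\upshape
Let $V\ge0$ be radial and strictly increasing. Then $\int Vm^*\le\int Vm$, and a finite equality forces $m=m^*$. Indeed, $\int Vm=\int_0^\infty\int_{\{m>t\}}V\,dx\,dt$, and the centered ball is the only minimizer of $\int_EV$ among sets $E$ of given measure. Combine this with Theorem \ref{PS}, applied to $(m,w/\eps)$. If $H(\xi)=|\xi|^\gamma/\gamma$ with $\gamma\le2$, we find that every least energy solution of \eqref{mfg} has $m=m^*$, for any $\eps>0$ and any coupling $f$.
\end{remark}

\section{Uniqueness of ground states for $\gamma$ slightly larger than $2$}

\subsection{Integral identities}

In this subsection $\gamma\ge2$, and $(u,m,\lambda)$ is a regular solution of \eqref{lim}. With $H(\xi)=|\xi|^\gamma/\gamma$ we write
\[
\bb=\nabla H(\nabla u),\qquad A=D^2H(\nabla u),\qquad J=\nabla m+m\bb,\qquad\cL=-\Delta+\bb\cdot\nabla .
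\]
Since $\Delta u$ and $\nabla u$ are bounded, $\bb$ is uniformly H\"older continuous. The Harnack inequality and Schauder estimates \cite{GT}, first for $m$ and then for $u$, give
\begin{equation}\label{reg}
\|m\|_{C^{1,1/2}(B_1(x))}\le Cm(x),\qquad\|D^2u\|_{C^{0,1/2}(B_1(x))}\le C\qquad\text{for all }x\in\R^N .
\end{equation}
If $\lambda=-1$ and $2\le\gamma\le3$, the constant depends only on $N$, $\alpha$ and on upper bounds for $m$ and $|\nabla u|$.

One more application of Schauder estimates gives $u\in C^3$ and $m\in C^2$, with $D^3u$ and $D^2m/m$ bounded. We use these last bounds only qualitatively. Together with the exponential decay of $m$, they justify the integrations by parts below. In particular $\int m\,\cL\varphi=\int J\cdot\nabla\varphi=0$ for the test functions $\varphi$ that we use, all of which have polynomial growth.

The first lemma is the Pohozaev identity (cf.\ \cite{Ci16,CKWZ}).

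\begin{lemma}\label{poh}
We have $\lambda<0$. If $\lambda=-1$, then \eqref{norm} holds, so that $\cR(m,w)=c_pM^{-\alpha}$ and $\max m>1$.
\end{lemma}

\begin{proof}
Let $P=\int m^{1+\alpha}$, and note that $\cI=\int m|\nabla u|^\gamma$. From the first equation in \eqref{lim},
\begin{gather}
\cL u=-\Delta u+|\nabla u|^\gamma=\tfrac1p|\nabla u|^\gamma-\lambda-m^\alpha,\label{Lu}\\
\cL(x\cdot\nabla u)=-x\cdot\nabla(m^\alpha)-2\Delta u+|\nabla u|^\gamma.\notag
\end{gather}
Integrating against $m$, we find $\int m\Delta u=\cI$, $\lambda M=\cI/p-P$ and $\cI=\frac{N\alpha}{1+\alpha}P$. Thus $-\lambda M=\frac\kappa{1+\alpha}P$, and the claims follow.
\end{proof}

A \emph{Killing field} is a vector field $Z(x)=Sx+a$, with $S$ skew-symmetric and $a\in\R^N$. The next lemma gives a scalar inequality for the derivative of $\log m$ along such a field.

\begin{lemma}\label{kill}
Let $Z$ be a Killing field and $h=Z\cdot\nabla\log m$. Then $\int m^{1+\alpha}h=0$ and
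\begin{equation}\label{key}
\int m|\nabla h|^2\le(\gamma-1)\|\nabla u\|_\infty^{\gamma-2}\ \alpha\int m^{1+\alpha}h^2 .
\end{equation}
If $N\ge2$, then either $u$ and $m$ are radial about a common point, or the functions $h$ obtained in this way form a space of dimension at least $N+1$.
\end{lemma}

\begin{proof}
The first claim follows from $\di Z=0$. Let $\psi=Z\cdot\nabla u$. Since \eqref{lim} is invariant under rigid motions, we may differentiate it along the flow of $Z$:
\[
\cL\psi=-\alpha m^\alpha h,\qquad\di\big(\nabla(mh)+mh\bb+mA\nabla\psi\big)=0 .
\]
Test the second equation with $\psi$ and use the first. We obtain
\begin{equation}\label{en}
\int mA\nabla\psi\cdot\nabla\psi=-\int mh\,\cL\psi=\alpha\int m^{1+\alpha}h^2 .
\end{equation}
Now test it with $h$. Since $\nabla(mh)+mh\bb=m\nabla h+hJ$ and $\int J\cdot\nabla(h^2)=0$, we get $\int m|\nabla h|^2=-\int mA\nabla\psi\cdot\nabla h$. Hence $\int m|\nabla h|^2\le\int m|A\nabla\psi|^2$. The matrix $A$ is symmetric, with eigenvalues between $0$ and $(\gamma-1)\|\nabla u\|_\infty^{\gamma-2}$. So \eqref{en} gives \eqref{key}.

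Let $\bar x$ be the barycenter of $m$. If $h\equiv0$, then $MZ(\bar x)=\int Zm=-\int x\,(Z\cdot\nabla m)=0$. So the kernel of the map $Z\mapsto h$ consists of rotations about $\bar x$. If it does not contain all of them, the range has dimension at least $N+1$.

If it contains all of them, then $m$ is radial about $\bar x$. For each such rotation, \eqref{en} gives $\nabla\psi=0$ on $\{\nabla u\ne0\}$, while $\psi=0$ on $\{\nabla u=0\}$. By continuity $\nabla\psi\equiv0$, and so $\psi\equiv\psi(\bar x)=0$. Thus $u$ is radial about $\bar x$ as well.
\end{proof}

\subsection{Compactness as $\gamma\to2$}

\begin{proof}[Proof of Theorem \ref{super}]
Note that \eqref{alpha} holds for $\gamma$ close to $2$, and that the triples \eqref{family} are always ground states. Suppose that there are $\gamma_n\downarrow2$ and ground states $(u_n,m_n,\lambda_n)$, of masses $M_n$, that are not of the form \eqref{family}. By Lemma \ref{poh} and scaling we may assume $\lambda_n=-1$. By Lemma \ref{radial} these solutions are not radial about any point.

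We normalize them so that $m_n$ attains its maximum at the origin and $\inf u_n=0$. We write $p_n=\gamma_n'$, and we denote by $m_\infty$ and $M_\infty$ the function $m_0$ and the mass $M_0$ for $p=2$. Constants are independent of $n$, and we pass to subsequences freely.

\smallskip
\noindent\textbf{Step 1: uniform bounds.}
Let $\cR_n$ be the ratio with exponent $p_n$. Since $\nabla\log m_\infty$ is bounded, Lemma \ref{poh} and Proposition \ref{classical} give
\[
c_{p_n}M_n^{-\alpha}\ge\cR_n(m_\infty,\nabla m_\infty)\longrightarrow c_2M_\infty^{-\alpha},
\]
where $c_2$ is the value of $c_p$ at $p=2$. Hence
\begin{equation}\label{mass}
\limsup_nM_n\le M_\infty,\qquad\int m_n^{1+\alpha}\le C .
\end{equation}

Let $S_n=m_n(0)>1$ and $K_n=\|\nabla u_n\|_\infty$. We claim that $K_n^{\gamma_n}\le CS_n^\alpha$. If not, choose $x_n$ with $|\nabla u_n(x_n)|/K_n\to1$, put $\rho_n=K_n^{1-\gamma_n}$, and define
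\[
U_n(y)=\frac{u_n(x_n+\rho_ny)-u_n(x_n)}{K_n\rho_n}.
\]
Then $|\nabla U_n|\le1$ and $\Delta U_n=|\nabla U_n|^{\gamma_n}/\gamma_n+o(1)$ uniformly. So $U_n$ converges in $C^1_{\rm loc}$ to a solution of $\Delta U=|\nabla U|^2/2$ with $|\nabla U(0)|=1$. But $e^{-U/2}$ is positive and harmonic on $\R^N$, hence constant. This proves the claim.

It follows that $|\bb_n|\le CS_n^{\alpha/p_n}$. By the rescaled Harnack inequality, $m_n\ge cS_n$ on the ball of radius $S_n^{-\alpha/p_n}$ about the origin. Then \eqref{mass} gives $S_n^{1+\alpha-N\alpha/p_n}\le C$. The exponent tends to $1+\alpha-N\alpha/2>0$. So $S_n\le C$, and $K_n\le\bar K$ for some $\bar K\ge1$. In particular \eqref{reg} holds uniformly in $n$.

\smallskip
\noindent\textbf{Step 2: the limit.}
By \eqref{reg}, $(u_n-u_n(0),m_n)$ converges in $C^2_{\rm loc}\times C^1_{\rm loc}$. The limit $(u,m)$ solves the equations in \eqref{lim} with $\gamma=2$ and $\lambda=-1$. It satisfies $m>0$ and $m\in L^1$, and both $\nabla u$ and $\nabla\log m$ are bounded.

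Test the equation $\di(m\nabla(u+\log m))=0$ with $(u+\log m)\chi(x/R)$, where $\chi$ is a cut-off function. The error term is at most $C\int_{|x|>R}m$, so $u+\log m$ is constant. By \eqref{HC}, $\sqrt m$ is a positive solution of \eqref{Q} with $p=2$. It tends to zero at infinity and has its maximum at the origin. Therefore $m=m_\infty$.

By \eqref{mass}, $m_n\to m_\infty$ in $L^1(\R^N)$. The convergence is also uniform, because the $m_n$ are equi-Lipschitz. Fix $R$ such that $m_n^\alpha\le1/4$ outside $B_R$ for all large $n$.

\smallskip
\noindent\textbf{Step 3: decay estimates.}
We drop the index $n$ in this step. For small $\tau>0$, at a minimum point of $u+\tau\sqrt{1+|x|^2}$ we have $m^\alpha=1+\Delta u-H(\nabla u)>1/4$. So this point lies in $B_R$, and letting $\tau\to0$ we get $\inf_{B_R}u=0$. Thus $0\le u\le C$ on $B_R$.

Let $\eta=1/(4\bar K^2)$. If $\Phi'>0$ and $|\Phi''|\le\eta\Phi'$, then \eqref{Lu} gives
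\begin{equation}\label{lyap}
\cL\Phi(u)\ge\Phi'(u)\big(\tfrac34-m^\alpha\big)\ge\Phi'(u)\big(\tfrac12-C1_{B_R}\big).
\end{equation}
First take $\Phi'(t)=e^{\eta t}/(1+\tau e^{\eta t})$, integrate against $m$, and let $\tau\to0$. We obtain $\int me^{\eta u}\le C$. Since $\log m+\eta u$ is uniformly Lipschitz, it follows that
\begin{equation}\label{dec}
m\le Ce^{-\eta u}.
\end{equation}

Next take $\Phi(t)=-e^{-\beta t}$ with $\beta=\eta\min\{1,\alpha/2\}$, and let $h$ be as in Lemma \ref{kill}. Using $\di J=0$ and $|J|\le Cm$, we have
\[
\int mh^2\,\cL\Phi(u)=\int\nabla(h^2)\cdot\big(m\nabla\Phi(u)-\Phi(u)J\big)\le C\int me^{-\beta u}|h||\nabla h| .
\]
By \eqref{lyap}, Young's inequality and $u\ge0$,
\[
\int mh^2e^{-\beta u}\le C\int m|\nabla h|^2+C\int_{B_R}mh^2 .
\]
On $B_R$ we have $m\ge c$, and \eqref{dec} gives $m^{\alpha/2}\le Ce^{-\beta u}$. Using also \eqref{key}, we conclude that for every $\rho>0$
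\begin{equation}\label{tight}
\int_{|x|>\rho}m^{1+\alpha}h^2\le C\sup_{|x|>\rho}m^{\alpha/2}\int m^{1+\alpha}h^2 .
\end{equation}

\smallskip
\noindent\textbf{Step 4: conclusion.}
By Lemma \ref{kill}, there are functions $h_n=Z_n\cdot\nabla\log m_n$ such that
\[
\alpha\int m_n^{1+\alpha}h_n^2=1,\qquad\int m_n^{1+\alpha}h_n=0,\qquad\int m_n^{1+\alpha}h_n\,\partial_i\log m_n=0\quad(i=1,\dots,N).
\]
By \eqref{key}, $\int m_n|\nabla h_n|^2\le(\gamma_n-1)\bar K^{\gamma_n-2}\to1$. Hence $h_n\to h$ weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$, and $\int m_\infty|\nabla h|^2\le1$.

The estimate \eqref{tight}, the uniform decay of $m_n$ and the bound on $\nabla\log m_n$ let us pass to the limit in the identities above. By Lemma \ref{gap}, $h$ is a linear combination of the functions $\partial_i\log m_\infty$. It is also orthogonal to all of them in $L^2(m_\infty^{1+\alpha}dx)$, so $h=0$. This contradicts $\alpha\int m_\infty^{1+\alpha}h^2=1$.
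\end{proof}

\section{Concentration phenomena}\label{s:conc}

We recall the content of \cite[Theorems 1.1 and 1.3]{CC}. Assume \eqref{ass} and $\alpha<p/N$. Let $L$ be the Legendre transform of $H$, and let $F(t)=\int_0^tf$.

For each $\eps>0$, system \eqref{mfg} has a classical solution such that $(m_\eps,-m_\eps\nabla H(\nabla u_\eps))$ minimizes
\[
\int mL\Big(-\frac wm\Big)+Vm+F(m)\,dx
\]
among the pairs with $\eps\Delta m=\di w$ and $\int m=M$. The minimum value is $e_\eps$. Every sequence $\eps\to0$ has a subsequence along which the functions \eqref{resc} converge, in the topology of Theorem \ref{conc}(i), to a regular solution of \eqref{lim}. The pair associated with the limit minimizes $\cE_0$ among the pairs in $\cK$ with mass $M$ and $\int|y|^bm<\infty$. The competitors in \cite{CC} are subject to a further integrability condition, which holds for the bounded densities that we use.

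\begin{proof}[Proof of Theorem \ref{conc}]
(i) Let $(m,w)\in\cK$ have mass $M$. Since $\theta<1$,
\[
\min_{t>0}\cE_0\big(t^Nm(t\,\cdot),t^{N+1}w(t\,\cdot)\big)=-C\big(M^\kappa\,\cR(m,w)\big)^{\frac1{1-\theta}},
\]
with $C=C(N,p,\alpha)>0$. So a subsequential limit maximizes $\cR$ in its class. Comparing with a multiple of $(m_0,\nabla m_0)$, we see that it is a ground state. It therefore has the form \eqref{family}, and $\mu$ is determined by $M$.

Since $\bar u_\eps\ge0=\bar u_\eps(0)$, and $u_0$ has its only minimum at the origin, we have $x_0=0$ and $c=0$. The limit does not depend on the subsequence, so the whole family converges.

(ii) Let $\bar w_\eps=-\bar m_\eps|\nabla\bar u_\eps|^{\gamma-2}\nabla\bar u_\eps$ and $e_0=\cE_0(\bar m,\nabla\bar m)$. By scaling,
\begin{equation}\label{split}
e_\eps=\delta^{-N\alpha}\cE_0(\bar m_\eps,\bar w_\eps)+\int V(x_\eps+\delta y)\,\bar m_\eps\,dy,\qquad\cE_0(\bar m_\eps,\bar w_\eps)\ge e_0 .
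\end{equation}
Choose $z\in\mathcal Z$, and use the competitor $m=\delta^{-N}\bar m((\cdot-z)/\delta)$, $w=\eps\nabla m$. We have $V(z+y)\le C(|y|^{\bar b}+|y|^{\max\{b,\bar b\}})$, and $\bar m$ decays exponentially. By dominated convergence,
\begin{equation}\label{up}
e_\eps\le\delta^{-N\alpha}e_0+\delta^{\bar b}\big(\bar a\,\mathfrak m+o(1)\big),\qquad\mathfrak m:=\int|y|^{\bar b}\,\bar m\,dy .
\end{equation}
Together with \eqref{split}, this gives
\begin{equation}\label{Vb}
\limsup_{\eps\to0}\ \delta^{-\bar b}\int V(x_\eps+\delta y)\,\bar m_\eps\,dy\le\bar a\,\mathfrak m .
\end{equation}

By (i), $\bar m_\eps\ge c$ on $B_1$ for small $\eps$. Since $V$ is continuous and coercive, \eqref{Vb} shows that every sequence $\eps\to0$ has a subsequence along which $x_\eps\to z_j$ for some $j$. Put $\zeta_\eps=(x_\eps-z_j)/\delta$. Locally uniformly in $y$,
\[
V(x_\eps+\delta y)=(a_j+o(1))\,\delta^{b_j}|y+\zeta_\eps|^{b_j}.
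\]
Restricting the integral in \eqref{Vb} to $B_1$, we get $\delta^{b_j-\bar b}(1+|\zeta_\eps|^{b_j})\le C$. Hence $b_j=\bar b$, and along a further subsequence $\zeta_\eps\to\zeta$. By Fatou's lemma,
\begin{equation}\label{low}
\liminf_{\eps\to0}\ \delta^{-\bar b}\int V(x_\eps+\delta y)\,\bar m_\eps\,dy\ge a_j\int|y+\zeta|^{\bar b}\,\bar m\,dy\ge\bar a\,\mathfrak m .
\end{equation}
The last inequality follows from Remark \ref{r:V}, because $\bar m$ is symmetric decreasing. It is strict unless $a_j=\bar a$ and $\zeta=0$. Comparing with \eqref{Vb}, we find $z_j\in\mathcal Z$ and $\zeta=0$. As the initial sequence was arbitrary, $\dist(x_\eps,\mathcal Z)=o(\delta)$. The expansion of $e_\eps$ follows from \eqref{split}, \eqref{up} and \eqref{low}.
\end{proof}

\small
\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{Ag} M. Agueh. Sharp Gagliardo--Nirenberg inequalities via $p$-Laplacian type equations. \emph{NoDEA}, 15:457--472, 2008.

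\bibitem{Au} T. Aubin. Probl\`emes isop\'erim\'etriques et espaces de Sobolev. \emph{J. Differential Geom.}, 11:573--598, 1976.

\bibitem{BR} V. I. Bogachev and M. R\"ockner. Regularity of invariant measures on finite and infinite dimensional spaces and applications. \emph{J. Funct. Anal.}, 133:168--223, 1995.

\bibitem{BZ} J. E. Brothers and W. P. Ziemer. Minimal rearrangements of Sobolev functions. \emph{J. Reine Angew. Math.}, 384:153--179, 1988.

\bibitem{CC} A. Cesaroni and M. Cirant. Concentration of ground states in stationary mean-field games systems. \emph{Anal. PDE}, 12:737--787, 2019. arXiv:1705.10741.

\bibitem{CGNT} S.-M. Chang, S. Gustafson, K. Nakanishi, and T.-P. Tsai. Spectra of linearized operators for NLS solitary waves. \emph{SIAM J. Math. Anal.}, 39:1070--1111, 2007.

\bibitem{Ci15} M. Cirant. A generalization of the Hopf--Cole transformation for stationary Mean-Field Games systems. \emph{C. R. Math.}, 353:807--811, 2015.

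\bibitem{Ci16} M. Cirant. Stationary focusing mean-field games. \emph{Comm. Partial Differential Equations}, 41:1324--1346, 2016.

\bibitem{CKWZ} M. Cirant, F. Kong, J. Wei, and X. Zeng. Critical mass phenomena and blow-up behaviors of ground states in stationary second order mean-field games systems with decreasing cost. arXiv:2405.05484.

\bibitem{FGMP} V. Ferone, E. Giarrusso, B. Messano, and M. R. Posteraro. Isoperimetric inequalities for an ergodic stochastic control problem. \emph{Calc. Var. Partial Differential Equations}, 46:749--768, 2013.

\bibitem{GNN} B. Gidas, W.-M. Ni, and L. Nirenberg. Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$. \emph{Adv. in Math. Suppl. Stud.}, 7A:369--402, 1981.

\bibitem{GT} D. Gilbarg and N. S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.

\bibitem{GS} Y. Guo and R. Seiringer. On the mass concentration for Bose--Einstein condensates with attractive interactions. \emph{Lett. Math. Phys.}, 104:141--156, 2014.

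\bibitem{HNR} F. Hamel, N. Nadirashvili, and E. Russ. Rearrangement inequalities and applications to isoperimetric problems for eigenvalues. \emph{Ann. of Math.}, 174:647--755, 2011.

\bibitem{HCM} M. Huang, R. P. Malham\'e, and P. E. Caines. Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle. \emph{Commun. Inf. Syst.}, 6:221--251, 2006.

\bibitem{KTZ} F. Kong, Y. Tong, and X. Zeng. Mountain-pass solutions for second-order ergodic mean-field game systems. arXiv:2604.01662.

\bibitem{Kw} M. K. Kwong. Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$. \emph{Arch. Rational Mech. Anal.}, 105:243--266, 1989.

\bibitem{LL} J.-M. Lasry and P.-L. Lions. Mean field games. \emph{Jpn. J. Math.}, 2:229--260, 2007.

\bibitem{LLWW} X. Li, X. Liu, J. Wei, and Y. Wu. Existence and multiplicity of solutions to the mean-field games model with mixed interactions. arXiv:2603.27919.

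\bibitem{PuS} P. Pucci and J. Serrin. Uniqueness of ground states for quasilinear elliptic operators. \emph{Indiana Univ. Math. J.}, 47:501--528, 1998.

\bibitem{PZZ} P. Pucci, J. Zhang, and X. Zhong. Uniqueness of radial solutions for $m$-Laplacian equations in low dimensions. arXiv:2511.16129.

\bibitem{ST} J. Serrin and M. Tang. Uniqueness of ground states for quasilinear elliptic equations. \emph{Indiana Univ. Math. J.}, 49:897--923, 2000.

\bibitem{Ta2} G. Talenti. Best constant in Sobolev inequality. \emph{Ann. Mat. Pura Appl.}, 110:353--372, 1976.

\bibitem{Ta1} G. Talenti. Elliptic equations and rearrangements. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.}, 3:697--718, 1976.

\bibitem{To} P. Tolksdorf. Regularity for a more general class of quasilinear elliptic equations. \emph{J. Differential Equations}, 51:126--150, 1984.

\bibitem{Va} J. L. V\'azquez. A strong maximum principle for some quasilinear elliptic equations. \emph{Appl. Math. Optim.}, 12:191--202, 1984.

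\bibitem{We} M. I. Weinstein. Modulational stability of ground states of nonlinear Schr\"odinger equations. \emph{SIAM J. Math. Anal.}, 16:472--491, 1985.

\end{thebibliography}
\end{document}
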